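\documentclass[12pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathrm{F}}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\hP}{\widehat P}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\tP}{\widetilde P}
\newcommand{\tU}{\widetilde U}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}

\title{A Short Proof of the Minimax Rates for Differentially Private PCA and Spiked Covariance Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

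\begin{document}
\maketitle

\begin{abstract}
Cai, Xia and Zha gave the rates, in every Schatten norm, at which the principal subspace and the covariance matrix of a spiked model can be estimated under differential privacy. Their upper bounds rest on an infinite series for the sample spectral projector. Their lower bounds rest on a private Fano inequality and on packings of Grassmannians.

We give a short proof that needs none of these tools. The sensitivity of the projector follows from the Davis--Kahan residual bound, applied to a leave-one-out eigenspace. All the lower bounds follow from one Gaussian integration by parts, applied to the polar factor of the estimator.

The proof treats sub-Gaussian data directly. In dimension $p$ and rank $r$, it also extends the lower bounds from exponentially small $\delta$ to $\delta\le\eps/\sqrt{pr}$. The upper and lower bounds then agree, up to logarithmic factors, on a single class of estimators. The original statements need correcting in four boundary regimes, and we show why.
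\end{abstract}

\section{Introduction}

The spiked covariance model \citep{johnstone} is a standard setting for the theory of principal component analysis (PCA). When the observations describe individuals, it is natural to require that the published components be differentially private \citep{dmns}, and to ask how much accuracy this costs. \citet{cxz} answered the question for spikes of arbitrary rank. The purpose of this paper is to prove their result by elementary means.

\subsection{Problem formulation}

Let $n\ge2$, $1\le r\le p/2$ and $\lambda,\sigma>0$. Write $\OO_{p,r}$ for the $p\times r$ matrices with orthonormal columns. For fixed constants $0<c_0<1<C_0$, the parameter space $\Theta$ consists of the matrices
\[
\Sigma=U\Lambda U^\top+\sigma^2I_p,\qquad U\in\OO_{p,r},\quad \Lambda={\rm diag}(\lambda_1,\dots,\lambda_r),\quad c_0\lambda\le\lambda_r\le\dots\le\lambda_1\le C_0\lambda .
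\]
We observe $X=(X_1,\dots,X_n)$ with $X_i=\Sigma^{1/2}\xi_i$. The $\xi_i$ are i.i.d.\ and centered, have identity covariance, and satisfy $\EE\exp(\langle\xi_i,u\rangle^2/K^2)\le2$ for all unit vectors $u$, where $K\ge2$ is fixed. Let $\cP$ be the family of these distributions and $\cP_G$ its Gaussian subfamily. The targets are $P=UU^\top$ and $\Sigma$, and $r,\lambda,\sigma^2$ are known.

Two laws are \emph{$(\eps,\delta)$-close} if each gives every event at most $e^\eps$ times the probability that the other gives it, plus $\delta$. Let $X^{(i)}$ be $X$ with $X_i$ replaced by an independent copy $X_i'=\Sigma^{1/2}\xi_i'$. An algorithm is \emph{$(\eps,\delta,\beta)$-private} on a family if the following holds for each distribution in the family: with probability at least $1-\beta$ over $(X_i,X_i')_{i\le n}$, its output laws on $X$ and $X^{(i)}$ are $(\eps,\delta)$-close for all $i$. This is the high-probability guarantee used by \citet{cxz}, a form of the random differential privacy of \citet{hall}. An algorithm that is $(\eps,\delta)$-differentially private in the usual worst-case sense is $(\eps,\delta,0)$-private.

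The Schatten-$q$ norm is $\|\cdot\|_q$, and $\|\cdot\|_*$, $\|\cdot\|_\F$, $\|\cdot\|$ are the cases $q=1,2,\infty$. The $k$-th largest eigenvalue of $B$ is $\mu_k(B)$, and $U_\perp$ completes $U$ to an orthogonal matrix. All constants, including those implied by $\lesssim$, depend only on $c_0,C_0,K$. We put
\[
\nu=\sqrt{\sigma^2(\lambda+\sigma^2)},\qquad \bar r=r+\log n,\qquad \bar p=p+\log n,
\]
so that $\nu/\lambda\asymp\sigma^2/\lambda+\sqrt{\sigma^2/\lambda}$.

\subsection{Main contribution}

The rates of \citet{cxz} are expressed through
\[
\psi_1(\eps)=\frac\nu\lambda\bigg(\sqrt{\frac pn}+\frac{p\sqrt r}{n\eps}\bigg),\qquad
\psi_2(\eps)=\sqrt{\frac rn}+\frac{r^{3/2}}{n\eps}.
\]
For a large constant $C_2$ and a small constant $c_1$, consider the conditions
\begin{gather}
n\ge C_2r,\qquad \lambda/\sigma^2\ge C_2\big(\sqrt{p/n}+p/n\big),\label{S}\\
\lambda/\sigma^2\le(p/n)e^{t_0},\qquad\text{where } t_0=c_1(n\wedge p).\label{E}
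\end{gather}
They are the hypotheses of the original expectation bounds, with a weaker requirement on $n$.

\begin{main}
Assume \eqref{S} and \eqref{E}. Let $\beta=n^{-99}$, $\delta\in(0,1)$ and $(\delta+\sqrt\beta)\sqrt{pr}\le\eps\le16\log(2.5/\delta)$. Put $L=(\log n)\sqrt{\log(2.5/\delta)}$ and $\psi_j=\psi_j(\eps)$. Then, for all $q\in[1,\infty]$,
\begin{gather*}
\psi_1\wedge1\ \lesssim\ \inf_{\tP}\sup\frac{\EE\|\tP-P\|_q}{r^{1/q}}\ \lesssim\ (L\psi_1)\wedge1,\\
\lambda\big((\psi_1+\psi_2)\wedge1\big)\ \lesssim\ \inf_{\tS}\sup\frac{\EE\|\tS-\Sigma\|_q}{r^{1/q}}\ \lesssim\ \lambda\big(L(\psi_1+\psi_2)\wedge1\big).
\end{gather*}
The suprema are over $\cP$, or over $\cP_G$, and the infima are over estimators that are $(\eps,\delta,\beta)$-private on that family.
\end{main}

As in the original paper, the result comes from a privacy guarantee, two upper bounds and two lower bounds. These are Lemma~\ref{lem:priv} and Theorems~\ref{thm:pca}--\ref{thm:lowcov}, which hold for every $\eps>0$ and keep track of the logarithms. Section~\ref{sec:disc} lists the four places where they depart from the original statements.

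The main difficulty in \citet{cxz} is to bound how far the sample projector moves when one observation is replaced. They expand it around the population projector and control the terms of every order by decoupling. We compare it with the leading eigenspace $V$ of the sample with that observation \emph{removed}. Adding an observation $x$ leaves a residual of rank one, with norm $\|V^\top x\|\,\|(I-VV^\top)x\|/n$. The first factor is small because $x$ is independent of $V$. The second is small because the signal part of $x$ is a short linear combination of the signal parts of the other observations. No higher-order terms arise.

For the lower bounds we draw a matrix parameter from a Gaussian prior. If an estimator is accurate in nuclear norm, its polar factor is correlated with the parameter. Integration by parts turns this correlation into a sum of $n$ correlations with individual scores, and privacy bounds each of them. One lemma gives both the statistical and the privacy terms, for eigenvectors and eigenvalues, in all Schatten norms.

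Apart from basic matrix analysis and Gaussian calculus, the only results we quote are the two textbook random matrix bounds in Lemma~\ref{lem:conc}.

\subsection{Related work}

Adding Gaussian noise to a spectral projector goes back to \citet{dttz}, and \citet{liu} treated rank-one PCA for random data. The estimator studied here and its rates are due to \citet{cxz}, whose sensitivity analysis adapts the series of \citet{xia}. \citet{li} reuse that analysis for federated PCA. More recently, \citet{ds} attained the Frobenius rate for PCA, up to logarithms and with worst-case privacy, by a two-phase version of Oja's algorithm. They rely on \citet{cxz} for the lower bound.

Our perturbation lemma is the $\sin\Theta$ theorem of \citet{dk}, and leave-one-out eigenspaces are a familiar device in entrywise analysis \citep{abbe}. The closest precedent for our sensitivity argument is Theorem~2.1 of \citet{zz}, developed for spectral clustering. It bounds the effect of one extra column by a product of its components inside and outside the leading subspace, and our inequality \eqref{product} is a variant of it. \citet{dn} use a one-sided perturbation bound to control projector sensitivity when matrix entries, rather than observations, are protected.

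Our lower bound belongs to the fingerprinting method \citep{buv}, in the score form of \citet{cwz}. That method was developed for unstructured covariance matrices by \citet{kms}, \citet{nar} and \citet{ph}. For the spiked model, \citet{li} obtain lower bounds in squared Frobenius norm from a van Trees inequality. The polar factor, which lets us reach the nuclear norm, is the matrix analogue of the usual step of rounding an estimate to its signs.

\subsection{Organization of the paper}

Section~\ref{sec:method} describes the estimator and its sensitivity. Sections~\ref{sec:upper} and~\ref{sec:lower} state the upper and lower bounds. Section~\ref{sec:ext} treats extensions, and Section~\ref{sec:disc} compares our statements with the original ones. Section~\ref{sec:tech} collects two technical lemmas. The Appendix contains the proofs.

\section{Methodology: Gaussian Mechanism and Sensitivity}\label{sec:method}

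Failure probabilities are governed by a parameter $t\ge0$. For a large constant $C_1$ we work under
\begin{equation}
n\ge C_1(r+t),\qquad \frac{\lambda}{\sigma^2}\ge C_1\bigg(\sqrt{\frac{p+t}n}+\frac{p+t}n\bigg).\label{Ct}
\end{equation}
We take $c_1=1/(2C_1)$ and $C_2\ge2C_1$. Then \eqref{S} implies \eqref{Ct} for all $t\le t_0$.

\subsection{The private estimators}

For $\eps>0$ and $\delta\in(0,1)$, let $\tau=\eps^{-1}\sqrt{\log(2.5/\delta)\vee(\eps/16)}$. When $\eps\le16\log(2.5/\delta)$, the following is the procedure of \citet{cxz}. Eigenvectors are always chosen by a fixed measurable rule.

\begin{algorithm}[ht]
\caption{Private PCA and covariance estimation with noise levels $\Delta_1,\Delta_2$}\label{alg}
\begin{enumerate}
\item Draw independent symmetric matrices $Z\in\RR^{p\times p}$ and $E\in\RR^{r\times r}$. Their entries on and above the diagonal are independent $\cN(0,8\tau^2\Delta_1^2)$ and $\cN(0,8\tau^2\Delta_2^2)$, respectively.
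\item Let $\hP$ project onto the $r$ leading eigenvectors of $\hS=n^{-1}\sum_iX_iX_i^\top$.
\item Let $\tU$ hold the $r$ leading eigenvectors of $\hP+Z$, and let $\tL=\tU^\top(\hS-\sigma^2I_p)\tU+E$.
\item Output $\tP=\tU\tU^\top$ and $\tS=\tU\tL\tU^\top+\sigma^2I_p$.
\end{enumerate}
\end{algorithm}

For a large constant $C_3$, the noise levels that give privacy are
\begin{equation}
\Delta_1=C_3\,\frac\nu\lambda\,\frac{\sqrt{\bar p\,\bar r}}n,\qquad
\Delta_2=C_3\,\frac{\lambda\bar r+\sigma^2\bar p}n.\label{Delta}
\end{equation}

\begin{lemma}\label{lem:priv}
Under \eqref{Ct} and \eqref{Delta}, Algorithm~\ref{alg} is $(\eps,\delta,e^{-t}+n^{-100})$-private on $\cP$.
\end{lemma}

\subsection{Sensitivity analysis}

Lemma~\ref{lem:priv} follows from the next estimate, in which $\hP^{(i)}$ and $\hS^{(i)}$ are computed from $X^{(i)}$.

\begin{lemma}\label{lem:sens}
Under \eqref{Ct} and \eqref{Delta}, with probability at least $1-e^{-t}-n^{-100}$,
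\[
\max_{i\le n}\|\hP-\hP^{(i)}\|_\F\le\Delta_1/2,\qquad \max_{i\le n}\|\hS-\hS^{(i)}\|_\F\le\Delta_2/2 .
\]
\end{lemma}

\section{Upper Bounds with Differential Privacy}\label{sec:upper}

\subsection{A residual bound}

The following classical inequality takes the place of the spectral series. It gives the statistical error when $V=U$, and the sensitivity when $V$ is a leave-one-out eigenspace. Its short proof is included in the Appendix.

\begin{lemma}[\citealp{dk}]\label{lem:dk}
Let $B\succeq0$, and let $Q$ project onto its $r$ leading eigenvectors. For $V\in\OO_{p,r}$, put $R=(I-VV^\top)BV$ and $g=\mu_r(V^\top BV)-\mu_{r+1}(B)$. If $g>0$, then
\[
\|Q-VV^\top\|\le\|R\|/g,\qquad \|Q-VV^\top\|_\F\le\sqrt2\,\|R\|_\F/g .
\]
\end{lemma}

\subsection{Upper bounds}

The next two theorems hold for every distribution in $\cP$, every $q\in[1,\infty]$ and arbitrary $\Delta_1,\Delta_2>0$.

\begin{theorem}\label{thm:pca}
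Under \eqref{Ct}, with probability at least $1-e^{-t}$,
\[
\frac{\|\tP-P\|_q}{r^{1/q}}\lesssim\Big(\frac{\nu}{\lambda\sqrt n}+\tau\Delta_1\Big)\sqrt{p+t}.
\]
Under \eqref{S} and \eqref{E}, the bound with $t=0$ holds in expectation.
\end{theorem}

\begin{theorem}\label{thm:cov}
Under \eqref{Ct}, with probability at least $1-e^{-t}$,
\[
\frac{\|\tS-\Sigma\|_q}{r^{1/q}}\lesssim\Big(\frac\lambda{\sqrt n}+\tau\Delta_2\Big)\sqrt{r+t}+\Big(\frac\nu{\sqrt n}+\lambda\tau\Delta_1\Big)\sqrt{p+t}.
\]
Under \eqref{S} and \eqref{E}, the bound with $t=0$ holds in expectation.
\end{theorem}

Conditions \eqref{S} and \eqref{E} together give $n\le pe^{2t_0}\le e^p$, so that $\bar p\le2p$. With the choice \eqref{Delta}, the expectation bounds therefore become
\begin{align}
\frac{\EE\|\tP-P\|_q}{r^{1/q}}&\lesssim\frac\nu\lambda\bigg(\sqrt{\frac pn}+\frac{p\sqrt{\bar r}}n\,\tau\bigg),\label{up1}\\
\frac{\EE\|\tS-\Sigma\|_q}{r^{1/q}}&\lesssim\lambda\bigg(\sqrt{\frac rn}+\frac{\sqrt r\,\bar r}n\,\tau\bigg)+\nu\bigg(\sqrt{\frac pn}+\frac{p\sqrt{\bar r}}n\,\tau\bigg).\label{up2}
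\end{align}
These are the bounds of \citet{cxz}, logarithms included. Their high-probability forms need only \eqref{S} and $p\ge\log n$. Taking $t=t_0$ gives the right side of \eqref{up1} with failure probability $e^{-t_0}$. Taking $t=t_0\wedge100\log n$ gives the right side of \eqref{up2}, with $\bar r$ for $r$, with failure probability at most $e^{-t_0}+n^{-100}$.

\section{Minimax Lower Bounds with Differential Privacy}\label{sec:lower}

In this section $\eps>0$ and $\delta,\beta\in[0,1)$ are arbitrary, and none of \eqref{S}--\eqref{Ct} is assumed. We write
\[
\bar\eps=\eps+(\delta+\sqrt\beta)\sqrt{pr}.
\]

\subsection{A nuclear-norm score inequality}

Let $r\le m\le p$. Let $\VV$ be either $\RR^{m\times r}$ or, with $m=r$, the space of symmetric $r\times r$ matrices. For $\theta\in\VV$ put $\phi(\theta)=\theta(I_r+\theta^\top\theta)^{-1}$. We write $\partial_H$ for the derivative in the direction $H\in\VV$.

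\begin{lemma}\label{lem:score}
Let $\theta\mapsto\Sigma_\theta$ map $\VV$ smoothly into a compact set of positive definite matrices, with
\begin{equation}
\big\|\Sigma_\theta^{-1/2}(\partial_H\Sigma_\theta)\Sigma_\theta^{-1/2}\big\|_\F\le J\|H\|_\F\qquad(\theta,H\in\VV).\label{J}
\end{equation}
If an estimator $T\in\RR^{m\times r}$ is $(\eps,\delta,\beta)$-private on $\{\cN(0,\Sigma_\theta):\theta\in\VV\}$, then
\[
\sup_{\theta\in\VV}\frac{\EE\|T-\phi(\theta)\|_*}r\gtrsim\psi\wedge1,\qquad\text{where }\ \psi=\frac1J\bigg(\sqrt{\frac mn}+\frac{m\sqrt r}{n\bar\eps}\bigg).
\]
\end{lemma}

\subsection{Minimax lower bounds}

We apply Lemma~\ref{lem:score} to two families. One rotates the spike subspace, and the other varies the covariance within it.

\begin{theorem}\label{thm:lowpca}
For every $q\in[1,\infty]$ and every estimator $\tP\in\RR^{p\times p}$ that is $(\eps,\delta,\beta)$-private on $\cP_G$,
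\[
\sup_{\cP_G}\frac{\EE\|\tP-P\|_q}{r^{1/q}}\gtrsim\psi_1(\bar\eps)\wedge1 .
\]
\end{theorem}

\begin{theorem}\label{thm:lowcov}
For every $q\in[1,\infty]$ and every estimator $\tS\in\RR^{p\times p}$ that is $(\eps,\delta,\beta)$-private on $\cP_G$,
\[
\sup_{\cP_G}\frac{\EE\|\tS-\Sigma\|_q}{r^{1/q}}\gtrsim\lambda\Big(\big(\psi_1(\bar\eps)+\psi_2(\bar\eps)\big)\wedge1\Big).
\]
\end{theorem}

\begin{remark}[Comparison with \citealp{cxz}]\label{rem:delta}
The original lower bounds concern $\beta=0$ and assume $\delta\le c'\exp\{2\eps-c(\eps\sqrt{npr}+pr)\}$ for constants $c,c'>0$. This forces $\delta\le Ce^{-cpr}$ with $C=C(c,c')$: the claim is immediate if $c\sqrt{npr}\ge2$, and otherwise $pr$ is bounded. Hence $\bar\eps\asymp\eps$, and we recover their bounds, whenever $\eps\ge e^{-cpr/2}$. We recover them for all $\eps$ once their bound on $\delta$ is multiplied by $\eps\wedge1$. Some such link between $\delta$ and $\eps$ is necessary; see Section~\ref{sec:disc}.

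In their range of $\delta$, the factor $\sqrt{\log(2.5/\delta)}$ in the upper bounds is at least of order $\sqrt{pr}$. Theorems~\ref{thm:lowpca} and~\ref{thm:lowcov} allow $\delta$ to be polynomially small. Since they also allow $\beta>0$, they apply to Algorithm~\ref{alg} itself.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Diverging condition number}

The proofs of Lemmas~\ref{lem:priv} and~\ref{lem:sens} and Theorem~\ref{thm:pca} never compare $\lambda_1$ with $\lambda_r$. These results therefore hold with constants depending only on $K$, provided $\lambda$ is read as $\lambda_r$ in \eqref{S}, in \eqref{Ct} and in denominators, and as $\lambda_1$ elsewhere. The sample size need not grow with $\lambda_1/\lambda_r$. In the covariance bound, our argument multiplies the PCA error by $\lambda_1$. We do not claim the sharper dependence on the condition number that \citet{cxz} state for the covariance matrix as an extension.

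\subsection{Sub-Gaussian distributions}

No separate argument is needed, because the upper bounds are proved on all of $\cP$. The sub-Gaussian extension in \citet{cxz} has extra logarithms in the statistical error and in the signal condition. Lemma~\ref{lem:reg} removes them.

\section{Discussion}\label{sec:disc}

Our statements depart from those of \citet{cxz} in four boundary regimes. In each of them, the original statement fails as written.

\paragraph{Dimension below $\log n$.} Their sensitivity bound has $p$ where \eqref{Delta} has $\bar p$, and their lemma on Gaussian norms assumes $p\gtrsim\log n$. To see that a change is needed, take Gaussian data with $p=2$, $r=1$ and $\Sigma={\rm diag}(2,1)$. The leading projector of a matrix $B$ has off-diagonal entry $B_{12}/\sqrt{(B_{11}-B_{22})^2+4B_{12}^2}$, whose differential at $\Sigma$ is $dB_{12}$. Hence
\[
n\max_i|(\hP-\hP^{(i)})_{12}|=\max_i|X_{i1}X_{i2}-X_{i1}'X_{i2}'|+o_{\mathbb P}(1).
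\]
The right side is of order $\log n$, whereas their bound is of order $\sqrt{\log n}$. This regime is excluded by \eqref{S} and \eqref{E}, so the minimax rates are unaffected.

\paragraph{Very large $\eps$.} They use $\tau=\eps^{-1}\sqrt{\log(2.5/\delta)}$ for all $\eps$. A shift of $a$ standard deviations causes a privacy loss of about $a^2/2$, so noise of order $1/\eps$ is insufficient as $\eps\to\infty$ \citep{bw}. This is the reason for the term $\eps/16$ in $\tau$.

\paragraph{The covariance tail bound for small $r$.} They state the right side of \eqref{up2}, without enlarging $r$, with probability tending to one. Take Gaussian data with $r=\eps=1$, $p=n$, fixed $\delta$ and negligible $\sigma$. The error is then $\lambda|\chi_n^2/n-1|+o_{\mathbb P}(\lambda/\sqrt n)$. This exceeds any fixed multiple of $\lambda/\sqrt n$ with probability bounded away from zero. The expectation bound is unaffected.

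\paragraph{Lower bounds with $\delta\gg\eps$.} Fix $p$, $r$, $\lambda=\sigma^2$ and a small $\delta$, and let $\eps=1/n$. Their condition on $\delta$ holds for large $n$, and their lower bound is a positive constant. Now keep each observation independently with probability $\delta$ and run ordinary PCA. This procedure is $(0,\delta)$-differentially private and consistent.

\section{Technical lemmas}\label{sec:tech}

The first lemma restates Theorems~4.4.5 and~4.6.1 and Corollary~4.4.8 of \citet{vershynin}.

\begin{lemma}\label{lem:conc}
For $t\ge0$, each of the following holds with probability at least $1-e^{-t}/4$.
\begin{itemize}
\item[(a)] Let $\zeta_1,\dots,\zeta_N\in\RR^d$ be independent and satisfy the moment assumptions made on the $\xi_i$. Then $\|N^{-1}\sum_j\zeta_j\zeta_j^\top-I_d\|\lesssim\sqrt{(d+t)/N}+(d+t)/N$. For $N=1$ this gives $\|\zeta_1\|^2\lesssim d+t$.
\item[(b)] A matrix with at most $d$ rows and columns and independent $\cN(0,1)$ entries has spectral norm $\lesssim\sqrt{d+t}$. So does a symmetric one with such entries on and above the diagonal.
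\end{itemize}
\end{lemma}

Fix $t$ and put $\eta_d=\sqrt{(d+t)/n}$. Call a $p\times p$ matrix $G\succeq0$ \emph{regular} if
\[
\|U^\top GU-I_r\|\lesssim\eta_r+\eta_r^2,\qquad\|G-I_p\|\lesssim\eta_p+\eta_p^2 .
\]
Only two values of the implied constant will occur, and $C_1$ is chosen after both. Let $\widehat G=n^{-1}\sum_j\xi_j\xi_j^\top$, so that $\hS=\Sigma^{1/2}\widehat G\Sigma^{1/2}$. By Lemma~\ref{lem:conc}(a), applied to $U^\top\xi_j$ and to $\xi_j$, the event $\mathcal E_t$ that $\widehat G$ is regular has probability at least $1-e^{-t}/2$.

\begin{lemma}\label{lem:reg}
Let $G$ be regular and $B=\Sigma^{1/2}G\Sigma^{1/2}$. Then
\begin{equation}
\|B-\Sigma\|\lesssim(\lambda+\sigma^2)(\eta_r+\eta_r^2)+\nu\eta_p(1+\eta_r)+\sigma^2(\eta_p+\eta_p^2).\label{blocks}
\end{equation}
Under \eqref{Ct}, the right side is $\lesssim\lambda\eta_r+\nu\eta_p$. Moreover $\|U_\perp^\top BU\|\lesssim\nu\eta_p$, $U^\top GU\succeq I_r/2$, and
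\begin{equation}
\mu_r(B)\ge\mu_r(U^\top BU)\ge\sigma^2+\tfrac34\lambda_r,\qquad
\mu_{r+1}(B)\le\|U_\perp^\top BU_\perp\|\le\sigma^2+\tfrac14\lambda_r.\label{gap}
\end{equation}
\end{lemma}

\appendix

\section{Proofs of Theorems}

The matrices $\tP-P$ and $\tS-\Sigma$ produced by Algorithm~\ref{alg} have rank at most $2r$. It therefore suffices to prove Theorems~\ref{thm:pca} and~\ref{thm:cov} for $q=\infty$.

\subsection{Proof of Theorem~\ref{thm:pca}}

On $\mathcal E_t$, apply Lemma~\ref{lem:dk} with $B=\hS$ and $V=U$. Lemma~\ref{lem:reg} gives $g\ge\lambda_r/2$ and $\|R\|\lesssim\nu\eta_p$, so $\|\hP-P\|\lesssim\nu\eta_p/\lambda$.

The matrices $\hP+Z$ and $\tP$ have a common eigenbasis, and $\tP$ has the same eigenvalues as $\hP$. By Weyl's inequality, $\|\hP+Z-\tP\|\le\|Z\|$, and thus $\|\tP-\hP\|\le2\|Z\|$. Lemma~\ref{lem:conc}(b) gives $\|Z\|\lesssim\tau\Delta_1\sqrt{p+t}$. This proves the first claim, with failure probability at most $3e^{-t}/4$.

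For the expectation, take $t=t_0\le p$. We have $\|\hP-P\|\le1$ off $\mathcal E_{t_0}$, and \eqref{E} gives $e^{-t_0}\le e^{-t_0/2}\le(\nu/\lambda)\sqrt{p/n}$. Integrating the tail of $\|Z\|$ gives $\EE\|Z\|\lesssim\tau\Delta_1\sqrt p$.\qed

\subsection{Proof of Theorem~\ref{thm:cov}}

With $\Sigma_0=U\Lambda U^\top=P\Sigma_0P$, we have
\[
\tS-\Sigma=(\tP\Sigma_0\tP-P\Sigma_0P)+\tP(\hS-\Sigma)\tP+\tU E\tU^\top .
\]
Hence $\|\tS-\Sigma\|\le2\lambda_1\|\tP-P\|+\|\hS-\Sigma\|+\|E\|$. The three terms are bounded by the preceding proof, Lemma~\ref{lem:reg} and Lemma~\ref{lem:conc}(b). Only the last adds to the failure probability, by $e^{-t}/4$.

For the expectation, note that \eqref{blocks} holds for $\hS$ on $\mathcal E_t$ for every $t\ge0$. Its right side is at most $1+t$ times its value at $t=0$. Integrating the tail gives $\EE\|\hS-\Sigma\|\lesssim\lambda\sqrt{r/n}+\nu\sqrt{p/n}$. Likewise $\EE\|E\|\lesssim\tau\Delta_2\sqrt r$, and Theorem~\ref{thm:pca} bounds the first term.\qed

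\subsection{Proof of Theorem~\ref{thm:lowpca}}

By H\"older's inequality, any block $A_0$ with $r$ columns of a matrix $A$ satisfies
\begin{equation}
\|A_0\|_*/r\le\|A\|_q/r^{1/q}.\label{holder}
\end{equation}
Let $m=p-r\ge p/2$ and $\VV=\RR^{m\times r}$. Put
\[
B=\begin{pmatrix}I_r\\ \theta\end{pmatrix},\qquad B^+=(B^\top B)^{-1}B^\top,\qquad P_\theta=BB^+,\qquad\Sigma_\theta=\lambda P_\theta+\sigma^2I_p\in\Theta .
\]
The lower left block of the projector $P_\theta$ is $\phi(\theta)$. Differentiating $P_\theta B=B$ and $P_\theta^2=P_\theta$ gives
\[
\partial_HP_\theta=N+N^\top,\qquad N=(I-P_\theta)\begin{pmatrix}0\\H\end{pmatrix}B^+ .
\]
Since $\|B^+\|\le1$, we have $\|N\|_\F\le\|H\|_\F$. Since $N=(I-P_\theta)NP_\theta$, we have $\Sigma_\theta^{-1/2}N\Sigma_\theta^{-1/2}=N/\nu$. Thus \eqref{J} holds with $J=2\lambda/\nu$. Apply Lemma~\ref{lem:score} to the lower left block of $\tP$, and use \eqref{holder}.\qed

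\subsection{Proof of Theorem~\ref{thm:lowcov}}

In the preceding family, the lower left block of $\Sigma_\theta$ is $\lambda\phi(\theta)$. The same argument gives the lower bound $\lambda(\psi_1(\bar\eps)\wedge1)$.

Next let $\VV$ be the symmetric $r\times r$ matrices and $b=(1-c_0)\wedge(C_0-1)$. Put
\[
\Sigma_\theta=\lambda\begin{pmatrix}I_r+b\,\phi(\theta)&0\\0&0\end{pmatrix}+\sigma^2I_p .
\]
Since $\|\phi(\theta)\|\le1/2$, this matrix lies in $\Theta$, and its upper left block is $\succeq\lambda I_r/2$. With $W=(I_r+\theta^2)^{-1}$ we have $\partial_H\phi=HW-\theta W(H\theta+\theta H)W$. The matrices $W$, $\theta W$ and $\theta W\theta$ are contractions, so $\|\partial_H\phi\|_\F\le3\|H\|_\F$. Hence \eqref{J} holds with $J=6$.

Apply Lemma~\ref{lem:score} to $T=(\tS_{11}-(\lambda+\sigma^2)I_r)/(b\lambda)$, where $\tS_{11}$ is the upper left $r\times r$ block of $\tS$. By \eqref{holder}, this gives the lower bound $\lambda(\psi_2(\bar\eps)\wedge1)$. The larger of the two bounds is at least half their sum.\qed

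\subsection{Proof of the Main Theorem}

The lower bounds are Theorems~\ref{thm:lowpca} and~\ref{thm:lowcov}, since $\bar\eps\le2\eps$.

For the upper bounds, recall that \eqref{S} and \eqref{E} give $\log n\le p$. If $C_2$ is large, \eqref{Ct} therefore holds with $t=100\log n$, and Algorithm~\ref{alg} is $(\eps,\delta,n^{-99})$-private by Lemma~\ref{lem:priv}. Now use \eqref{up1} and \eqref{up2} with $\bar r\lesssim r\log n$. A fixed projector and the constant estimator $\sigma^2I_p$ give the caps $1$ and $\lambda$.\qed

\section{Proofs of Lemmas}

\subsection{Proof of Lemma~\ref{lem:priv}}

Fix $X$ and $X^{(i)}$ satisfying the bounds of Lemma~\ref{lem:sens}. The output is a function of $(\hP+Z,\tL)$. The entries of $\hP+Z$ on and above the diagonal form a Gaussian vector whose mean moves by at most $\Delta_1/2$. Given $\hP+Z$, those of $\tL$ form a Gaussian vector whose mean moves by at most $\|\tU^\top(\hS-\hS^{(i)})\tU\|_\F\le\Delta_2/2$.

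In each stage the mean thus moves by $a$ standard deviations, where $a^2\le1/(32\tau^2)\le\eps/2$. The log-likelihood ratio of that stage is conditionally $\cN(a^2/2,a^2)$. It exceeds $\eps/2$ with probability at most $e^{-\eps^2/(32a^2)}\le e^{-\eps^2\tau^2}\le\delta/2$. The joint likelihood ratio therefore exceeds $e^\eps$ with probability at most $\delta$, in either direction. This implies $(\eps,\delta)$-closeness.\qed

\subsection{Proof of Lemma~\ref{lem:sens}}

Fix $i$. Let $Y=n^{-1/2}(X_j)_{j\ne i}\in\RR^{p\times(n-1)}$, and let $V$ hold the $r$ leading eigenvectors of $A=YY^\top$. Let $x=\Sigma^{1/2}\xi$ be either $X_i$ or $X_i'$. Let $Q$ be the leading rank-$r$ projector of $B=A+xx^\top/n$. Thus $Q$ is $\hP$ or $\hP^{(i)}$, and it suffices to bound $\|Q-VV^\top\|_\F$.

\medskip\noindent\emph{Step 1: the event.} The matrix $V^\top\Sigma^{1/2}$ is independent of $\xi$, and its row space has dimension $r$. Apply Lemma~\ref{lem:conc}(a), with $N=1$ and $102\log n$ in place of $t$, to $\xi$ and to its coordinates in this row space and in the range of $U$. With probability at least $1-n^{-100}$, for all $2n$ choices of $(i,x)$,
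\begin{equation}
\|\xi\|^2\lesssim\bar p,\qquad\|U^\top\xi\|^2\lesssim\bar r,\qquad\|V^\top x\|^2\lesssim(\lambda+\sigma^2)\bar r.\label{norms}
\end{equation}
We work on the intersection of this event with $\mathcal E_t$. There $\|x\|^2\lesssim\lambda\bar r+\sigma^2\bar p$, which already gives the bound on $\|\hS-\hS^{(i)}\|_\F$.

Since $\log n\le\sqrt n$, we have $\bar r/n\lesssim\eta_r+\eta_r^2$ and $\bar p/n\lesssim\eta_p+\eta_p^2$. By \eqref{norms}, the matrices $G=\widehat G-\xi_i\xi_i^\top/n$ and $G+\xi\xi^\top/n$ are therefore regular. So Lemma~\ref{lem:reg} applies to both $A$ and $B$.

\medskip\noindent\emph{Step 2: the residual has rank one.} Since $(I-VV^\top)AV=0$, the residual in Lemma~\ref{lem:dk} is $R=(I-VV^\top)xx^\top V/n$. By \eqref{gap}, $g\ge\mu_r(A)-\mu_{r+1}(B)\ge\lambda_r/2$. Hence
\begin{equation}
\|Q-VV^\top\|_\F\le\frac{2\sqrt2}{n\lambda_r}\,\|V^\top x\|\,\|(I-VV^\top)x\|.\label{product}
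\end{equation}

\noindent\emph{Step 3: the component outside $V$.} Let $W=n^{-1/2}U^\top(\xi_j)_{j\ne i}$, so that $WW^\top=U^\top GU\succeq I_r/2$. The vector $v=W^\top(WW^\top)^{-1}U^\top\xi$ satisfies $Wv=U^\top\xi$ and $\|v\|^2\le2\|U^\top\xi\|^2\lesssim\bar r$. Multiplying the identity by $(\Lambda+\sigma^2I_r)^{1/2}$ gives $U^\top Yv=U^\top x$. Therefore
\[
\|x-Yv\|=\|U_\perp^\top(x-Yv)\|\le\sigma\|\xi\|+\|U_\perp^\top Y\|\,\|v\|.
\]
Also, by \eqref{gap} and regularity,
\[
\|(I-VV^\top)Y\|^2=\mu_{r+1}(A)\le\|U_\perp^\top Y\|^2\le\sigma^2\|G\|\lesssim\sigma^2(1+\eta_p^2).
\]
Writing $x=(x-Yv)+Yv$, we obtain
\[
\|(I-VV^\top)x\|^2\lesssim\sigma^2\big(\bar p+(1+\eta_p^2)\bar r\big)\lesssim\sigma^2\bar p .
\]
The last step uses $\eta_p^2\bar r\le2p+\bar r$, which holds because $\bar r\le2n$ and $t\le n$. Substituting this and \eqref{norms} in \eqref{product} gives $\|Q-VV^\top\|_\F\lesssim\nu\sqrt{\bar p\,\bar r}/(n\lambda)$.\qed

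\subsection{Proof of Lemma~\ref{lem:dk}}

Let $N=(I-Q)V$. Multiplying $BV=V(V^\top BV)+R$ by $I-Q$ gives $N(V^\top BV)=BN-(I-Q)R$. In the spectral or the Frobenius norm, it follows that
\[
\mu_r(V^\top BV)\,\|N\|\le\mu_{r+1}(B)\,\|N\|+\|R\|.
\]
The nonzero singular values of $N$ are the nonzero sines of the principal angles between the two subspaces. Those of $Q-VV^\top$ are the same numbers, each taken twice.\qed

\subsection{Proof of Lemma~\ref{lem:score}}

Let $M=M(T)$ be the polar factor of $T$, obtained by replacing each nonzero singular value by $1$. Then $\|M\|\le1$, $\|M\|_\F\le\sqrt r$ and $\langle M,T\rangle=\|T\|_*$. Put $h=J\sqrt r$.

\medskip\noindent\emph{Step 1: the score.} Fix $\theta$. Let $S_i\in\VV$ be the gradient in $\theta$ of the log-density at $X_i$. For $H\in\VV$ we have $\langle H,S_i\rangle=\frac12(\xi_i^\top N\xi_i-{\rm tr}\,N)$, where $N$ is the matrix in \eqref{J}. Thus $\langle H,S_i\rangle$ has the law of $\frac12\sum_jk_j(g_j^2-1)$, with $g_j$ independent standard normal and $\|k\|\le J\|H\|_\F$. This extends to $H\in\RR^{m\times r}$ by projecting $H$ onto $\VV$. In particular $\EE S_i=0$ and $\EE\|S_i\|_\F^2\le J^2mr$.

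Recall that $\EE e^{u(g_j^2-1)}\le e^{2u^2}$ for $|u|\le1/4$. Hence, for fixed $H$ with $\|H\|_\F\le\sqrt r$, the variable $w=\langle H,S_i\rangle$ satisfies
\begin{equation}
\EE w_+=\EE w_-\le h/2,\qquad\EE e^{w/(2h)}\le e^{1/8}.\label{w}
\end{equation}

\noindent\emph{Step 2: privacy limits the correlation with the scores.} We claim that
\begin{equation}
\sum_{i=1}^n\EE\langle M,S_i\rangle\le h\min\big\{\sqrt{nmr},\,3n\bar\eps\big\}.\label{corr}
\end{equation}
The first bound is the Cauchy--Schwarz inequality for $M$ and $\sum_iS_i$.

For the second, let $M'$ be the polar factor of the output on $X^{(i)}$. Put $a=\langle M,S_i\rangle$ and $a'=\langle M',S_i\rangle$. Since $M'$ is independent of $S_i$, the variable $a'$ satisfies \eqref{w}. Given $(X_j,X_j')_{j\le n}$, both $|a|$ and $|a'|$ are at most $\sqrt r\|S_i\|_\F$. Their conditional laws are $(\eps,\delta)$-close outside an event of probability $\beta$. Consequently, for any function with $0\le f(y)\le|y|$,
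\[
\EE f(a)\le e^\eps\,\EE f(a')+\omega,\qquad\EE f(a')\le e^\eps\,\EE f(a)+\omega,\qquad\omega=(\delta+\sqrt\beta)\,h\sqrt{mr}.
\]
Here the exceptional event is handled by the Cauchy--Schwarz inequality. If $\eps\le1$, take $f(y)=y_+$ and $f(y)=y_-$ to get
\[
\EE a\le(e^\eps-e^{-\eps})\,\EE a'_++2\omega\le3\eps h+2\omega .
\]
If $\eps>1$, take $f(y)=(y-2\eps h)_+\le2h\,e^{y/(2h)-\eps-1}$ to get
\[
\EE a\le2\eps h+\EE f(a)\le2\eps h+2he^{-7/8}+\omega\le3\eps h+\omega .
\]
In both cases $\EE a\le3h\bar\eps$, which proves \eqref{corr}.

\medskip\noindent\emph{Step 3: accuracy forces correlation.} Now let $\theta=\rho\,\Gamma/\sqrt m$, where $\rho>0$ and $\Gamma$ is standard Gaussian on $\VV$. The matrix $M$ is bounded, and $\Sigma_\theta$ stays in a compact set of positive definite matrices and has bounded derivative. We may therefore differentiate under the integral: $\partial_H\EE_\theta M=\EE_\theta[M\langle H,\sum_iS_i\rangle]$, and this derivative is bounded in $\theta$. Gaussian integration by parts in an orthonormal basis of $\VV$, followed by \eqref{corr}, gives
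\begin{equation}
\EE\langle M,\theta\rangle=\frac{\rho^2}m\sum_{i=1}^n\EE\langle M,S_i\rangle\le\frac{6r\rho^2}\psi.\label{stein}
\end{equation}
On the other hand, $\|\phi(\theta)-\theta\|_*\le r\|\theta\|^3$, and so
\begin{align}
\|\theta\|_*\le\langle M,T\rangle+\|T-\theta\|_*&\le\langle M,\theta\rangle+2\|T-\theta\|_*\notag\\
&\le\langle M,\theta\rangle+2\|T-\phi(\theta)\|_*+2r\|\theta\|^3.\label{polar}
\end{align}

The matrix $\Gamma$ is an $m\times r$ standard Gaussian matrix or the symmetric part of one. Lemma~\ref{lem:conc}(b) thus gives $\EE\|\Gamma\|^3\lesssim m^{3/2}$. Also $\EE\|\Gamma\|_\F\gtrsim\sqrt{\dim\VV}\gtrsim\sqrt{mr}$. From $\|\Gamma\|_\F^2\le\|\Gamma\|\,\|\Gamma\|_*$ we get
\[
\EE\|\Gamma\|_*\ge(\EE\|\Gamma\|_\F)^2/\EE\|\Gamma\|\gtrsim r\sqrt m .
\]
Take expectations in \eqref{polar} and use \eqref{stein}. For absolute constants $c,C>0$,
\[
\frac2r\,\EE\|T-\phi(\theta)\|_*\ge c\rho-\frac{6\rho^2}\psi-C\rho^3 .
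\]
Choosing $\rho$ to be a small constant multiple of $\psi\wedge1$ completes the proof.\qed

\section{Proof of Technical Lemma~\ref{lem:reg}}

Let $D=\Lambda+\sigma^2I_r$. In the basis $(U,U_\perp)$, the blocks of $B$ are
\[
U^\top BU=D^{1/2}(U^\top GU)D^{1/2},\qquad U_\perp^\top BU=\sigma(U_\perp^\top GU)D^{1/2},\qquad U_\perp^\top BU_\perp=\sigma^2U_\perp^\top GU_\perp .
\]
If $\eta_p\le1$, then $\|U_\perp^\top GU\|\le\|G-I_p\|\lesssim\eta_p$. If $\eta_p>1$, then $G\succeq0$ gives
\[
\|U_\perp^\top GU\|\le\|G\|^{1/2}\|U^\top GU\|^{1/2}\lesssim\eta_p(1+\eta_r).
\]
So $\|U_\perp^\top BU\|\lesssim\nu\eta_p(1+\eta_r)$ in both cases. Adding the bounds for the blocks proves \eqref{blocks}.

Under \eqref{Ct} we have $\eta_r\le C_1^{-1/2}$ and $\sigma^2(\eta_p+\eta_p^2)\le\lambda/C_1$. Since $\eta_r\le\eta_p$ and $\sigma^2\eta_p^2\le\sigma\sqrt\lambda\,\eta_p\le\nu\eta_p$, the simplified norm bounds follow. For large $C_1$ we also get $U^\top GU\succeq(1-C\eta_r)I_r\succeq I_r/2$, and
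\begin{gather*}
\mu_r(U^\top BU)\ge(1-C\eta_r)(\lambda_r+\sigma^2)\ge\sigma^2+\tfrac34\lambda_r,\\
\|U_\perp^\top BU_\perp\|\le\sigma^2\big(1+C(\eta_p+\eta_p^2)\big)\le\sigma^2+\tfrac14\lambda_r .
\end{gather*}
The remaining two inequalities in \eqref{gap} are the Courant--Fischer principle.\qed

\end{document}
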